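\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\RL}{\mathbf{RL}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}

\title{Instance-optimal regret for multi-way dynamic matching\\ with static lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dynamic matching markets in which a match may involve any number of agent types. A static lottery draws matches and discards from a fixed distribution, and performs the one drawn if the required agents are present. It has no memory and never reads a queue length. We prove that static lotteries attain the optimal order of all-time regret on every matching network, with no general position assumption. To identify that order we introduce the support gap $\gamma$, which is at least a constant multiple of the general position gap $\epsilon$ and can be positive on degenerate instances. A static lottery has regret $O(\min\{\sqrt t,1/\gamma\})$ up to each time $t$, and hence $O(1/\epsilon)$ in general position. On every instance with arrival rates bounded away from zero, every policy incurs regret of this order, up to an additive constant. In particular, bounded regret is achievable exactly when $\gamma>0$. Occasionally restarting the lottery gives the same guarantee when the arrival rates are unknown.
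\end{abstract}

\tableofcontents

\section{Introduction}

Many matching markets form groups of more than two agents. Kidney exchanges use three-way cycles, ride-pooling services combine several riders, and assembly systems join an order with several components. In the standard model, agents of finitely many types arrive at random and wait, and a planner earns a reward for each match. The planner wants the cumulative reward to be close to the hindsight optimum at all times simultaneously. The largest expected shortfall is called the all-time regret.

Most results on this criterion assume the \emph{general position gap} (GPG) condition: the fluid linear program has a nondegenerate optimal basic solution, whose smallest basic variable is denoted by $\epsilon$. The best possible regret is then of order $1/\epsilon$ in the worst case~\cite{KAG24}. In multi-way networks, this order is attained by periodic re-solving~\cite{KAG24}, by a sum-of-squares rule~\cite{Gup24}, and by a primal-dual rule~\cite{WXY26}. Each of these policies keeps exact counts of real or virtual queues and reacts to them.

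Kerimov, Qian, Yang and Yu~\cite{KQYY} showed that such counts are unnecessary when every match has two agents. Their static priority policy checks only which queues are nonempty, and its regret is $O(1/\epsilon)$. Gupta~\cite{Gup24} asked whether priority policies are possible beyond two-way matching. There is a basic obstacle. A priority policy that matches whenever it can is greedy, and in some multi-way networks every greedy policy has linear regret~\cite{KAG25,Mat26}. The planner must sometimes hold agents back, and it is natural to expect that deciding when to do so requires counting them.

A second question concerns the benchmark $1/\epsilon$ itself. It is a worst-case order, and it says nothing about degenerate instances. Some of these have regret of order $\sqrt t$~\cite{KAG24}, while others have bounded regret. We therefore ask: what is the optimal regret of a given multi-way instance, and how much information is needed to attain it?

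We answer both questions, up to constants that depend on the network and, in the lower bound, on a floor for the arrival rates. The answer involves a quantity $\gamma$ that we call the support gap. Informally, $\gamma\geq\rho$ if some fluid optimum uses each of its matches at rate at least $\rho$, and no other match becomes necessary when the arrival rates move by $\rho$. We prove three results.
\begin{enumerate}
\item A \emph{static lottery} has regret $O(\min\{\sqrt t,1/\gamma\})$ for all $t$. In each period it draws twice from a fixed distribution over matches, discards and doing nothing, and it carries out each draw if it can. This gives regret $O(1/\epsilon)$ from availability information alone in every multi-way network.
\item Every policy has regret $\Omega(\min\{\sqrt t,1/\gamma\})-O(1)$ on each instance. Thus queue lengths and memory can improve regret by no more than constants. Moreover, $\gamma>0$ is necessary and sufficient for bounded regret.
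\item One policy, which knows neither the arrival rates nor the horizon, has regret $O(\min\{\sqrt t,1/\gamma\})$ on all instances. In particular, the order $1/\epsilon$ is attainable with unknown rates.
\end{enumerate}

The lottery attempts each match slightly more often than the fluid solution prescribes, with an excess that grows with the value of the match. Some attempts fail because a queue is empty. We show that the failure frequencies act as Lagrange multipliers, so that the queues follow a projected gradient method for the hindsight problem.

\subsection{Related literature}

\paragraph{Multi-way dynamic matching.}
The model, the regret criterion and the gap $\epsilon$ come from Kerimov, Ashlagi and Gurvich~\cite{KAG24}. Their lower bounds rest on the fact that a match cannot be undone, and so does ours. Wei, Xu and Yu~\cite{WXY26} obtain bounded regret under a GPG condition with unknown rates, and the order $1/\epsilon$ with known rates. We are not aware of an earlier guarantee of order $1/\epsilon$ with unknown rates, or of a characterization of the optimal regret that covers degenerate instances.

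\paragraph{Availability-based policies.}
Static priorities were shown to have bounded regret on two-way trees in~\cite{KAG25}. The closest work to ours is~\cite{KQYY}, which proves the order $1/\epsilon$ for all two-way networks; an earlier version of that paper used a randomized greedy policy. The priority policy of~\cite{KQYY} has advantages that we do not claim. It is greedy and deterministic, depends only on the optimal basis, and has regret polynomial in the network size. For models with abandonment, see~\cite{ANNS26} on static priorities and~\cite{HWX26} on longest-queue policies.

\paragraph{Control and stability of matching queues.}
Gurvich and Ward~\cite{GW14} control holding costs by tracking the cheapest queue vector consistent with the imbalance of past arrivals. We borrow this target for our analysis, although our policy never computes it. Nguyen and Bu\v{s}i\'c~\cite{NB26} and Mathieu~\cite{Mat26} characterize the stabilizable hypergraph models. Their policies maintain assigned or virtual queues, the latter following~\cite{NS19}.

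\paragraph{Network revenue management.}
When requests cannot wait, static randomized controls typically lose order $\sqrt t$, and bounded regret is obtained by adapting to the remaining inventory~\cite{JK12,VB21}. Our results show that there is no such separation when all agents can wait.

\section{Model}

There are $n$ agent types and $k$ matches. Match $m$ earns $r_m>0$ and uses one agent of each type in the support of a nonzero column $M_m$ of $M\in\{0,1\}^{n\times k}$. We call $(M,r)$ the \emph{network}. The system starts empty. In each period $t\geq1$ one agent arrives, with type drawn independently from a probability vector $\lambda$. The planner may then perform matches among waiting agents and may discard agents. A policy may use the entire past and independent randomness.

Let $A(t)$ and $D(t)$ count the arrivals and matches through period $t$, and let $Q(t)$ be the queue-length vector at the end of that period. We write $|\cdot|$ for the $\ell_1$ norm and $\|X\|_q=(\E|X|^q)^{1/q}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the network and may change from line to line. We repeatedly use the standard bound
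\begin{equation}\label{eq:moments}
\|A(t)-t\lambda\|_q\leq C_q\sqrt t\qquad(1\leq q<\infty).
\end{equation}

\subsection{Optimality criterion}

The hindsight value is $\mathcal R^*(t)=\E\max\{r\cdot x:Mx\leq A(t),\ x\in\mathbb Z_+^k\}$. The all-time regret of a policy $\Pi$ is
\[
\regret(\Pi,t)=\max_{0\leq u\leq t}\bigl(\mathcal R^*(u)-\E[r\cdot D(u)]\bigr).
\]
For $b\in\R^n_+$, let $\phi(b)=\max\{r\cdot x:Mx\leq b,\ x\in\R^k_+\}$. Define the \emph{loss}
\[
\ell(t)=\phi(A(t))-r\cdot D(t)\geq0.
\]
Rounding a fractional solution down shows that
\begin{equation}\label{eq:loss}
\regret(\Pi,t)\leq\max_{u\leq t}\E\ell(u)\leq\regret(\Pi,t)+|r|.
\end{equation}

\subsection{Static planning and the support gap}

The program defining $\phi(\lambda)$ is the \emph{static-planning problem}. Let $\calP$ be the finite set of vertices of its dual polyhedron $\{p\geq0:M^Tp\geq r\}$. Then $\phi(b)=\min_{p\in\calP}p\cdot b$, and we call a minimizer \emph{optimal for $b$}. For $S\subseteq[k]$, let $\phi_S$ be the value when only matches in $S$ are allowed. Each $\phi_S$ is positively homogeneous, piecewise linear and Lipschitz.

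The GPG condition holds if the static-planning problem, written as $Mz+s=\lambda$ with $z,s\geq0$, has an optimal basic solution whose $n$ basic variables are positive. The smallest of them is $\epsilon$. We use the following quantity instead.

\begin{definition}[Support gap]\label{def:gap}
The \emph{support gap} $\gamma(\lambda)$ is the largest $\rho\in[0,1]$ for which the static-planning problem has an optimal solution $z$, with support $S$, such that
\begin{enumerate}
\item[(i)] $z_m\geq\rho$ for every $m\in S$;
\item[(ii)] $\phi_S(b)=\phi(b)$ for every $b\in\R^n_+$ with $|b-\lambda|\leq\rho$.
\end{enumerate}
A solution satisfying these conditions with $\rho=\gamma(\lambda)$ is called a \emph{witness}.
\end{definition}

Every optimal solution qualifies for $\rho=0$. The largest $\rho$ exists by compactness and the finiteness of the set of supports. A witness need not be basic, and its slack variables are unrestricted. We use the convention $1/0=\infty$.

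\begin{lemma}\label{lem:gap}
There is a constant $C_\gamma\geq1$ such that $|\gamma(\lambda)-\gamma(\lambda')|\leq C_\gamma|\lambda-\lambda'|$ for all $\lambda,\lambda'$. Under the GPG condition, $\gamma(\lambda)\geq c\epsilon$.
\end{lemma}

The proof is in Appendix~\ref{app:gap}. The support gap can be much larger than $\epsilon$.

\begin{example}\label{ex:path}
Take the matches $\{1,2\}$ and $\{2,3\}$, with rewards $2$ and $1$, and let $\lambda>0$. If $\lambda_1<\lambda_2$, the unique optimum is $z=(\lambda_1,\min\{\lambda_3,\lambda_2-\lambda_1\})$, so $\gamma=\min\{\lambda_1,\lambda_3,\lambda_2-\lambda_1\}$. At $\lambda=(1/4,1/2,1/4)$ the GPG condition fails, yet $\gamma=1/4$. If $\lambda_1=\lambda_2$, the second match is unused but becomes necessary after any increase in $\lambda_2$, so $\gamma=0$.
\end{example}

\section{Main results}

\subsection{Static lotteries and main results}\label{sec:policy}

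An \emph{activity} is either a match or the discarding of one agent of a given type. Let $\calJ$ be the set of the $k+n$ activities. Their consumption vectors are the columns $B_j$ of $B=[\,M\ \ I\,]$.

For $\mu\in\R_+^{\calJ}$ with $|\mu|\leq2$, the \emph{static lottery with rates $\mu$} makes two independent draws after each arrival, one after the other. A draw selects activity $j$ with probability $\mu_j/2$, and selects nothing with the remaining probability. The selected activity is performed if all its queues are nonempty. Otherwise the draw is forgotten.

To choose $\mu$, we perturb the dual prices so as to break ties. For $F\subseteq\calJ$, let $L_F$ be the span of $\{B_j:j\in F\}$. An \emph{elementary vector} of $L_F$ is a vector $g\in L_F$ with $|g|=1$ whose support is minimal among the nonzero vectors of $L_F$. There are finitely many. For each $p\in\calP$, fix $y=y(p)\in\R^n$ with $y>0$ and $|y|=1$ such that every elementary vector $g$ of every $L_F$ satisfies
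\begin{equation}\label{eq:y}
y\cdot g\neq0,\qquad\text{and}\qquad p\cdot g<0\ \Longrightarrow\ y\cdot g<0.
\end{equation}
To obtain $y$, add a small generic positive vector to $p$ and normalize.

Let $0<\eta\leq\delta\leq1/30$ be constants depending only on the network. They are chosen in the proof of Proposition~\ref{prop:track}. Given a probability vector $\lambda^\circ$ with $\gamma^\circ=\gamma(\lambda^\circ)$, the \emph{Static Lottery} policy $\SL(\lambda^\circ)$ is constructed as follows.
\begin{enumerate}
\item Take a witness $z$ for $\lambda^\circ$, its slack $s=\lambda^\circ-Mz$, and a vertex $p\in\calP$ optimal for $\lambda^\circ$.
\item Choose $\rho^\circ\in\{(\eta/2)^l\gamma^\circ:0\leq l\leq n\}$ so that no $s_i$ lies in $(\eta\rho^\circ/2,\rho^\circ)$. The pigeonhole principle guarantees such a choice. Define the \emph{plan} $w\in\R^{\calJ}_+$ by giving match $m$ the rate $z_m$, and the discard of type $i$ the rate $s_i\mathbf 1\{s_i\geq\rho^\circ\}$.
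\item With $y=y(p)$, run the static lottery with rates
\begin{equation}\label{eq:mu}
\mu_j=\frac{w_j}{1-\delta\,y\cdot B_j}\qquad(j\in\calJ).
\end{equation}
\end{enumerate}
Since $|w|\leq|Bw|\leq1$ and $y\cdot B_j\leq1$, we have $|\mu|\leq2$.

\begin{theorem}[Static Lottery]\label{thm:upper}
For every network, every $\lambda$ and every $t\geq0$,
\[
\regret(\SL(\lambda),t)\leq C\min\{\sqrt t,\ 1/\gamma(\lambda)\}.
\]
In particular, the regret is at most $C/\epsilon$ under the GPG condition. There is a constant $c_0>0$ such that the same bounds hold for $\SL(\lambda^\circ)$ whenever $|\lambda-\lambda^\circ|\leq c_0\gamma(\lambda^\circ)$.
\end{theorem}

The matching lower bound applies to each instance separately, and to policies that know both $\lambda$ and $t$.

\begin{theorem}[Lower bound]\label{thm:lower}
For every network and every $\underline\lambda>0$, there are $c,C>0$, depending only on the network and $\underline\lambda$, such that the following holds. If $\min_i\lambda_i\geq\underline\lambda$, then every policy $\Pi$ satisfies
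\[
\regret(\Pi,t)\geq c\min\{\sqrt t,\ 1/\gamma(\lambda)\}-C\qquad(t\geq0).
\]
\end{theorem}

Together, the two theorems give a dichotomy.

\begin{corollary}
Let $\lambda>0$. If $\gamma(\lambda)>0$, a static lottery has bounded all-time regret. If $\gamma(\lambda)=0$, the optimal all-time regret is $\Theta(\sqrt t)$ as $t\to\infty$, and a static lottery attains this order.
\end{corollary}

Finally, the rates need not be known. The \emph{Restarted Lottery} policy $\RL$, defined in Section~\ref{sec:learn}, estimates $\lambda$ at times $1,2,4,\ldots$ and replaces its lottery only when a consistency test fails.

\begin{theorem}[Restarted Lottery]\label{thm:learn}
The policy $\RL$ depends only on the network. For every $\lambda$ and every $t\geq0$,
\[
\regret(\RL,t)\leq C\min\{\sqrt t,\ 1/\gamma(\lambda)\}.
\]
\end{theorem}

The constants in Theorems~\ref{thm:upper} and~\ref{thm:learn} are uniform over all $\lambda$. We make no claim that they are polynomial in the network size. The dependence on $\underline\lambda$ in Theorem~\ref{thm:lower} cannot be dropped: for the single match $\{1,2\}$, we have $\gamma=\min\{\lambda_1,\lambda_2\}$, while greedy matching has no regret.

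\subsection{Technical overview}

\paragraph{Failed draws as multipliers.}
We begin with an informal calculation. Suppose that $Bw=\lambda$, and let $\beta_i$ be the fraction of draws in a long block that find queue $i$ empty. Draws are independent of the state, so this fraction is the same for all activities. If two queues of an activity are rarely empty together, activity $j$ fails with frequency about $\beta\cdot B_j$. By~\eqref{eq:mu}, the queues then drift at rate approximately
\[
\lambda-\sum_jB_j\mu_j(1-\beta\cdot B_j)=-B\,\mathrm{diag}(\mu)B^T(\delta y-\beta).
\]
The matrix on the right is symmetric and positive semidefinite, and $\beta_i$ vanishes when queue $i$ is long. This is a projected gradient flow for minimizing $y\cdot q$ over nonnegative queue vectors, with multipliers $\beta$. Since $y$ is close to a multiple of the dual prices, the flow minimizes the value of the unmatched agents.

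\paragraph{Making the calculation rigorous.}
Three difficulties arise. First, the restoring drift is of order $\delta$, so two queues must be empty together with probability $o(\delta)$, even if their arrival rates are very different. We prove this with a supermartingale for a planar random walk. Second, on degenerate instances the minimizer is a piecewise linear function of the arrivals, and we smooth its kinks at the scale $1/\gamma$. Third, activity rates range from order $\gamma$ to order one. To avoid losing powers of $\gamma$, we use one Lyapunov function for each activity and proceed from the slowest activity to the fastest.

\paragraph{The lower bound.}
At time $u$, call a match safe if it is tight for every dual vertex that is optimal within distance $O(u^{-1/2})$ of $\lambda$. If $\gamma<u^{-1/2}$, the safe matches alone lose order $\sqrt u$ with constant probability. A policy that avoids this loss must perform order $\sqrt u$ unsafe matches. With constant probability, these matches are mistakes at time $2u$.

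\section{Analysis}

Section~\ref{sec:prelim} states four tools. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:learn} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:learn}, respectively.

\subsection{Preliminaries}\label{sec:prelim}

The first lemma defines the target that the queues will track.

\begin{lemma}\label{lem:target}
Fix $p\in\calP$, $y=y(p)$ and $F\subseteq\calJ$. For $b$ in the cone $\R^n_++L_F$, the function $q\mapsto y\cdot q$ has a unique minimizer $q_F^*(b)$ on $(b+L_F)\cap\R^n_+$. Every $q$ in this set satisfies
\begin{equation}\label{eq:sharp}
y\cdot(q-q_F^*(b))\geq c\,|q-q_F^*(b)|,\qquad p\cdot(q-q_F^*(b))\geq0.
\end{equation}
The map $q_F^*$ is $C$-Lipschitz, is invariant under translation by $L_F$, and vanishes at $0$.
\end{lemma}

Next, let $F\neq\emptyset$ and $\mu_j>0$ for $j\in F$. Write $B_F$ for the corresponding submatrix of $B$, and $P$ for the Euclidean projection onto $L_F$. For $b\in\R^n$, let $Gb$ minimize $\sum_{j\in F}x_j^2/\mu_j$ subject to $B_Fx=Pb$. The map $G$ is linear. The uniform bound below is known from the theory of scaled projections~\cite{Ste89,Tod90}.

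\begin{lemma}\label{lem:proj}
The entries of $G$ and of $K:=GB_F$ are bounded by a constant independent of $\mu$. Moreover, $KG=G$ and $K_{jl}\mu_l=\mu_jK_{lj}$ for $j,l\in F$.
\end{lemma}

The third lemma bounds the probability that two queues are empty together. All that matters about its exponent is that it exceeds one.

\begin{lemma}\label{lem:pair}
There are universal constants $\delta_0,C>0$ with the following property. Let $0<\delta\leq\delta_0$, consider a static lottery with rates $\mu$, and put $\nu=B\mu$. Suppose that two distinct types each satisfy $\lambda_i\geq\lambda_*>0$ and $|\nu_i-\lambda_i|\leq3\delta\lambda_i$. From any initial state and for any $u\geq1$, the probability that both their queues are empty just before a given draw of period $u+1$ is at most
\[
C\delta^{16/15}+\frac{C}{\delta\sqrt{u\lambda_*}}.
\]
\end{lemma}

The last lemma is a drift criterion for coordinates that move at different speeds. Its proof adapts the exponential moment method of Hajek~\cite{Haj82}.

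\begin{lemma}\label{lem:drift}
Let $\mu_1,\ldots,\mu_d\in(0,2]$ and $\kappa\geq1$. Let $(Y(h))_{h\geq0}$ be an adapted process in $\R^d$ with $|Y(0)|\leq\kappa$. Write $\Delta Y=Y(h+1)-Y(h)$, let $\E_h$ denote conditional expectation at step $h$, and put $g_j=\E_h[\Delta Y_j]/\mu_j$. Suppose that, for all $h$ and $j$,
\[
|\Delta Y|\leq\kappa,\qquad |g_j|\leq\kappa,\qquad \E_h[(\Delta Y_j)^2]\leq\kappa\mu_j,\qquad Y(h)\cdot g\leq\kappa-|Y(h)|/\kappa.
\]
Then $\sup_h\|Y(h)\|_2$ is bounded by a constant depending only on $d$ and $\kappa$.
\end{lemma}

Appendix~\ref{app:prelim} proves these four lemmas.

\subsection{Analysis of the Static Lottery policy}\label{sec:upper}

We first show that the queues stay close to their target. The statement allows small errors in the plan, and it treats very slow activities as noise.

\begin{proposition}[Tracking]\label{prop:track}
The constants $\delta,\eta$ can be chosen, depending only on the network, so that the following holds. Let $p\in\calP$, $\rho>0$ and $w\in\R_+^{\calJ}$ with $|w|\leq1$. Suppose that no $w_j$ lies in $(\eta\rho,\rho)$ and that $|\lambda_i-(Bw)_i|\leq\eta\rho$ for every $i$. Put $F=\{j:w_j\geq\rho\}$. Under the static lottery with rates~\eqref{eq:mu},
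\[
\sup_{t\geq0}\|Q(t)-q_F^*(Q(t))\|_2\leq C/\rho.
\]
\end{proposition}

\begin{proof}
If $F=\emptyset$, then $q_F^*$ is the identity. Assume that $F\neq\emptyset$, so that $\rho\leq1$, and write $q^*=q_F^*$. Let $\eta\leq\delta\leq\min\{\delta_0,1/30\}$. Until we fix $\delta$ and $\eta$, all constants are independent of them. Set
\[
H=\lceil1/(\eta\rho)\rceil,\qquad\text{so that}\qquad1\leq\eta\rho H\leq2.
\]
We study a block $(t,t+H]$ with $t=hH$. Probabilities and expectations in Steps 1--4 are conditional on the history through period $t$.

\paragraph{Step 1: failure frequencies.}
Let $\beta_i$ be the probability that queue $i$ is empty just before a draw, averaged over the $2H$ draws of the block. Let $f_j$ be the corresponding average probability that at least one queue of activity $j$ is empty. Let $X_j$ count the performances of $j$ in the block. Each draw is independent of the state that it finds, so
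\begin{equation}\label{eq:performed}
\E X_j=H\mu_j(1-f_j).
\end{equation}
A queue longer than $2H$ cannot empty within the block. Hence
\begin{equation}\label{eq:slackness}
\beta\cdot Q(t)\leq2nH.
\end{equation}

If type $i$ is used by an activity in $F$, then $(Bw)_i\geq\rho$. The ratio $\lambda_i/(Bw)_i$ then lies in $[1-\eta,1+\eta]$, and $(B\mu)_i/(Bw)_i$ lies in $[1,(1-\delta)^{-1}]$. Lemma~\ref{lem:pair} therefore applies to any two such types, with $\lambda_*=\rho/2$. Averaging its bound over the block and using Bonferroni's inequalities gives, for $j\in F$,
\begin{equation}\label{eq:bonf}
0\leq\beta\cdot B_j-f_j\leq C\Bigl(\delta^{16/15}+\frac1H+\frac1{\delta\sqrt{\rho H}}\Bigr)
\leq C\Bigl(\delta^{16/15}+\frac{\sqrt\eta}{\delta}\Bigr).
\end{equation}

\paragraph{Step 2: the change in the queues.}
Write $Q(t+H)-Q(t)=B_Fx+\zeta$, where
\[
x_j=Hw_j-X_j\quad(j\in F),\qquad
\zeta=A(t+H)-A(t)-HB_Fw_F-\sum_{j\notin F}B_jX_j.
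\]
Always $|x|+|\zeta|\leq CH$. Each $X_j$ is at most the number of draws of $j$, which is binomial with mean $H\mu_j$. This mean is at least $1$ for $j\in F$ and at most $4$ for $j\notin F$. Also, $H|\lambda-B_Fw_F|\leq C$. Consequently,
\begin{equation}\label{eq:noise}
|\E\zeta|\leq C,\qquad\E|\zeta|^2\leq CH,\qquad\E x_j^2\leq CH^2\mu_j^2.
\end{equation}
Equations~\eqref{eq:mu} and~\eqref{eq:performed} give
\begin{equation}\label{eq:v}
\E x_j=H\mu_jv_j,\qquad v_j:=f_j-\delta\,y\cdot B_j\in[-1,1].
\end{equation}

\paragraph{Step 3: a smoothed target.}
Fix a smooth probability density $\chi$ with compact support in $(0,1)^n$, and define
\[
T(b)=\int q^*(b+Hu)\chi(u)\,du.
\]
This function is defined and smooth on a neighborhood of the convex cone $\R^n_++L_F$, and it is invariant under translation by $L_F$. Since $q^*$ is Lipschitz, on this cone we have $|T-q^*|\leq CH$, the first derivatives of $T$ are bounded by $C$, and its second derivatives are bounded by $C/H$.

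The change in $T(Q)$ over the block is $\Delta T=T(Q(t)+\zeta)-T(Q(t))$. Both arguments lie in the cone. Thus $|\Delta T|\leq C|\zeta|$, and Taylor's formula with~\eqref{eq:noise} gives
\begin{equation}\label{eq:T}
|\E\Delta T|\leq C|\E\zeta|+\frac CH\E|\zeta|^2\leq C.
\end{equation}
With $G$ and $K$ from Lemma~\ref{lem:proj}, set
\[
Y(h)=\frac1HG\bigl(Q(t)-T(Q(t))\bigr),\qquad V=\frac1H\bigl(Q(t)-q^*(Q(t))\bigr).
\]
Because $V\in L_F$, $B_FG=P$ and $|T-q^*|\leq CH$, we have
\begin{equation}\label{eq:YV}
|B_FY(h)-V|\leq C,\qquad|Y(h)|\leq C(1+|V|).
\end{equation}
In particular, $|Y(0)|\leq C$.

\paragraph{Step 4: the drift conditions.}
The increment of $Y$ is
\[
\Delta Y=\frac1HKx+\frac1HG(\zeta-\Delta T),
\]
so $|\Delta Y|\leq C$. Consider coordinate $j\in F$. By~\eqref{eq:noise}, \eqref{eq:v} and the identity $K_{jl}\mu_l=\mu_jK_{lj}$, the first term has mean $\mu_j(K^Tv)_j$ and second moment at most $C\sum_lK_{jl}^2\mu_l^2\leq C\mu_j^2$. By~\eqref{eq:noise} and~\eqref{eq:T}, the absolute value of the mean of the second term and its second moment are both at most $C/H\leq C\eta\mu_j$. In the notation of Lemma~\ref{lem:drift}, this proves
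\[
|g-K^Tv|\leq C\eta,\qquad|g_j|\leq C,\qquad\E[(\Delta Y_j)^2]\leq C\mu_j.
\]

Write $Y=Y(h)$. Since $KY=Y$, we have $Y\cdot K^Tv=Y\cdot v$. Equations~\eqref{eq:bonf} and~\eqref{eq:YV} now give
\[
Y\cdot g\leq V\cdot(\beta-\delta y)+C+C\Bigl(\delta^{16/15}+\frac{\sqrt\eta}\delta\Bigr)|Y|.
\]
By~\eqref{eq:slackness} and $q^*\geq0$, we have $V\cdot\beta\leq2n$. By~\eqref{eq:sharp} and~\eqref{eq:YV}, we have $V\cdot y\geq c|Y|-C$. Hence
\[
Y\cdot g\leq C-\Bigl(c\delta-C\delta^{16/15}-C\frac{\sqrt\eta}\delta\Bigr)|Y|.
\]

\paragraph{Step 5: conclusion.}
Fix $\delta$, and then $\eta$, so small that the last parenthesis is at least $c\delta/2$. Lemma~\ref{lem:drift} yields $\sup_h\|Y(h)\|_2\leq C$. By~\eqref{eq:YV}, $\|Q(t)-q^*(Q(t))\|_2\leq CH$ at every multiple $t$ of $H$. Within a block, $Q-q^*(Q)$ changes by at most $CH$. Since $H\leq2/(\eta\rho)$, the proposition follows.
\end{proof}

From now on $\delta$ and $\eta$ are fixed, and we set $c_0=\min\{(\eta/2)^{n+1},1/(2C_\gamma)\}$. By Lemma~\ref{lem:gap},
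\begin{equation}\label{eq:compare}
|\lambda-\lambda^\circ|\leq c_0\gamma(\lambda^\circ)\quad\Longrightarrow\quad
\gamma(\lambda^\circ)/2\leq\gamma(\lambda)\leq2\gamma(\lambda^\circ).
\end{equation}
We next convert tracking into bounds on the loss. Second moments will be needed in Section~\ref{sec:learn}.

\begin{proposition}[Loss]\label{prop:loss}
Run $\SL(\lambda^\circ)$ with true arrival rates $\lambda$, and let $t\geq1$.
\begin{enumerate}
\item[(a)] If $\gamma^\circ>0$ and $|\lambda-\lambda^\circ|\leq c_0\gamma^\circ$, then $\|\ell(t)\|_2\leq C/\gamma^\circ$.
\item[(b)] In all cases, $\|\ell(t)\|_2\leq C(\sqrt t+t|\lambda-\lambda^\circ|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the support of the witness $z$. By complementary slackness, $p\cdot M_m=r_m$ for $m\in S$, and $p_i=0$ for every type that the policy discards. Therefore
\begin{equation}\label{eq:reward}
r\cdot D(t)=p\cdot(A(t)-Q(t)).
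\end{equation}
By construction, every coordinate of $\lambda^\circ-Bw$ lies in $[0,\eta\rho^\circ/2]$.

(a) We have $|\lambda-\lambda^\circ|\leq\eta\rho^\circ/2$. Thus Proposition~\ref{prop:track} applies with $\rho=\rho^\circ$, and $F$ is the support of $w$, which contains $S$. Let $x$ attain $\phi_S(A(t))$. The vector $q=A(t)-Mx$ is nonnegative and lies in $Q(t)+L_F$. By~\eqref{eq:reward} and~\eqref{eq:sharp},
\[
0\leq\phi_S(A(t))-r\cdot D(t)=p\cdot(Q(t)-q)\leq p\cdot\bigl(Q(t)-q_F^*(Q(t))\bigr).
\]
The right side has $L^2$ norm at most $C/\rho^\circ\leq C/\gamma^\circ$.

It remains to compare $\phi_S$ with $\phi$. Their difference is Lipschitz. By Definition~\ref{def:gap}, it vanishes at all nonnegative points within distance $t\gamma^\circ/2$ of $t\lambda$. Hence
\[
\phi(A(t))-\phi_S(A(t))\leq\frac{C|A(t)-t\lambda|^2}{t\gamma^\circ},
\]
and~\eqref{eq:moments} bounds the $L^2$ norm of this term by $C/\gamma^\circ$.

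(b) Put $\tau=t^{-1/2}+|\lambda-\lambda^\circ|$. If $\tau\leq c_0\gamma^\circ$, part (a) gives the claim. Otherwise $|\lambda_i-(Bw)_i|\leq C_1\tau$ for every $i$, where $C_1=1+1/c_0$. Choose
\[
\rho\in\{C_1\tau\eta^{-l}:1\leq l\leq k+n+1\}
\]
so that no $w_j$ lies in $(\eta\rho,\rho)$. Proposition~\ref{prop:track} applies with this $\rho$ and the corresponding $F$. It gives $\|Q(t)-q_F^*(Q(t))\|_2\leq C/\tau\leq C\sqrt t$.

Let $X_j$ count the performances of $j$ through period $t$, and put $\zeta=A(t)-tB_Fw_F-\sum_{j\notin F}B_jX_j$. Then $\zeta\in Q(t)+L_F$, so $|q_F^*(Q(t))|=|q_F^*(\zeta)|\leq C|\zeta|$. Since $|\lambda-B_Fw_F|\leq C\rho$ and $\mu_j\leq\rho$ outside $F$, we have $\|\zeta\|_2\leq C(\sqrt t+t\rho)\leq Ct\tau$. Thus $\|Q(t)\|_2\leq Ct\tau$. Finally, weak duality and~\eqref{eq:reward} give $\ell(t)\leq p\cdot Q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
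Suppose that $|\lambda-\lambda^\circ|\leq c_0\gamma^\circ$, which includes the case $\lambda^\circ=\lambda$. Apply Proposition~\ref{prop:loss}(a) when $\sqrt t\geq1/\gamma^\circ$, and part (b) otherwise. In both cases $\E\ell(t)\leq C\min\{\sqrt t,1/\gamma^\circ\}$. This bound is nondecreasing in $t$, so the theorem follows from~\eqref{eq:loss}, \eqref{eq:compare} and Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Analysis of arbitrary policies}\label{sec:lower}

In this subsection, constants may also depend on $\underline\lambda$, and we assume that $\min_i\lambda_i\geq\underline\lambda$.

\begin{proposition}\label{prop:lower}
There is a constant $u_0$ such that, for every integer $u\geq u_0$ with $u^{-1/2}>\gamma(\lambda)$, every policy satisfies $\E\ell(u)+\E\ell(2u)\geq c\sqrt u$.
\end{proposition}

\begin{proof}
Put $\rho=u^{-1/2}$ and $\calN=\{b\in\R^n_+:|b-\lambda|\leq nk\rho\}$. We start with two observations, both valid for large $u_0$.

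First, for each constant $R$ there is $c>0$ such that
\begin{equation}\label{eq:clt}
\Prob\bigl(|A(u)-x|\leq\sqrt u/4\bigr)\geq c
\quad\text{whenever }\sum_ix_i=u\text{ and }|x-u\lambda|\leq R\sqrt u.
\end{equation}
Otherwise there would be a sequence with $u\to\infty$ along which the probability tends to zero, while $\lambda$ and $(x-u\lambda)/\sqrt u$ converge. By the Lindeberg central limit theorem, $(A(u)-u\lambda)/\sqrt u$ would converge to a Gaussian vector with full support on the hyperplane of zero-sum vectors. This is a contradiction.

Second, let $\calK\subseteq\R^n_+$ be a convex cone with nonempty interior, taken from a finite family determined by the network. If $\calK$ meets $\calN$, then there is a probability vector $b_{\calK}$ with
\begin{equation}\label{eq:cone}
|b_{\calK}-\lambda|\leq C\rho,\qquad\{b:|b-b_{\calK}|\leq\rho/2\}\subseteq\calK.
\end{equation}
Indeed, fix $v$ such that $\calK$ contains the unit ball around $v$, and take $b\in\calK\cap\calN$. Then $\calK$ contains the ball of radius $\rho$ around $b+\rho v$. Dividing by $|b+\rho v|=1+O(\rho)$ gives~\eqref{eq:cone}.

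Call a match $m$ \emph{safe} if $p\cdot M_m=r_m$ for every $p\in\calP$ that is optimal for some point of $\calN$. Let $S$ be the set of safe matches.

\paragraph{Step 1: the safe matches do not suffice.}
Let $b=\lambda-\rho\sum_{m\in S}M_m$. This point lies in $\calN$ once $k\rho\leq\underline\lambda$. Suppose that $\phi_S=\phi$ on $\calN$. Let $x$ attain $\phi_S(b)$, and let $p\in\calP$ be optimal for $b$. Then $z=x+\rho\mathbf 1_S$ is feasible for $\lambda$, and
\[
r\cdot z=p\cdot b+\rho\sum_{m\in S}p\cdot M_m=p\cdot\lambda\geq\phi(\lambda).
\]
So $z$ is optimal, has support $S$, and satisfies both conditions of Definition~\ref{def:gap}. This contradicts $\gamma(\lambda)<\rho$. Hence $\phi>\phi_S$ at some point of $\calN$.

\paragraph{Step 2: the loss at time $u$.}
Cover $\R^n_+$ by finitely many closed convex cones with nonempty interior, on each of which $\phi-\phi_S$ is linear. By Step 1, one such cone $\calK$ meets $\calN$ and carries a nonzero linear function. This function is nonnegative on $\calK$. Let
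\[
\mathcal E=\{|A(u)-ub_{\calK}|\leq\sqrt u/4\}.
\]
By~\eqref{eq:clt}, $\Prob(\mathcal E)\geq c$. On $\mathcal E$, the ball of radius $\sqrt u/4$ around $A(u)$ lies in $\calK$, so $(\phi-\phi_S)(A(u))\geq c\sqrt u$. The safe matches performed by time $u$ earn at most $\phi_S(A(u))$. Therefore
\begin{equation}\label{eq:early}
\E\ell(u)+\sum_{m\notin S}r_m\E[D_m(u)\mathbf 1_{\mathcal E}]\geq c\sqrt u.
\end{equation}

\paragraph{Step 3: the loss at time $2u$.}
Fix $m\notin S$. There is $p\in\calP$ with $p\cdot M_m>r_m$ whose cone $\calK'=\{b\geq0:p\cdot b=\phi(b)\}$ meets $\calN$. This cone has nonempty interior because $p$ is a vertex.

On $\mathcal E$, the vector $x=2ub_{\calK'}-A(u)$ has coordinate sum $u$ and satisfies $|x-u\lambda|\leq C\sqrt u$. Apply~\eqref{eq:clt} to the arrivals in $(u,2u]$. Conditionally on any history in $\mathcal E$, we have $A(2u)\in\calK'$ with probability at least $c$. In that case,
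\[
\ell(2u)=p\cdot A(2u)-r\cdot D(2u)\geq(M^Tp-r)\cdot D(2u)\geq cD_m(u).
\]
Thus $\E[D_m(u)\mathbf 1_{\mathcal E}]\leq C\,\E\ell(2u)$. Substituting into~\eqref{eq:early} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $u$ be the largest integer with $2u\leq t$ and $u<\gamma(\lambda)^{-2}$. Then $u+1\geq\min\{t/2,\gamma(\lambda)^{-2}\}$. If $u<u_0$, the claim holds for a large enough $C$. Otherwise it follows from Proposition~\ref{prop:lower} and~\eqref{eq:loss}.
\end{proof}

\subsection{Analysis of the Restarted Lottery policy}\label{sec:learn}

For $e\geq0$, \emph{epoch} $e$ consists of the periods in $(2^e,2^{e+1}]$. Put $\lambda^e=A(2^e)/2^e$ and $\gamma_e=\gamma(\lambda^e)$. To \emph{restart} at epoch $e$ means to discard all waiting agents at the end of period $2^e$ and begin running $\SL(\lambda^e)$.

The policy $\RL$ performs no match in period $1$ and restarts at epoch $0$. At epoch $e\geq1$, let $a<e$ be the epoch of the latest restart. The policy continues with its current lottery if
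\begin{equation}\label{eq:test}
\gamma_a\geq2^{-a/2}\qquad\text{and}\qquad|\lambda^e-\lambda^a|\leq\bigl(1-2^{-(e-a)/4}\bigr)\frac{c_0\gamma_a}2,
\end{equation}
and restarts otherwise. The tolerance increases with $e$, which makes late restarts unlikely even when $\lambda^a$ is a borderline estimate.

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Write $\gamma=\gamma(\lambda)$. Fix $t\geq2$, let $\bar e$ be its epoch, and put $\Gamma=\min\{\sqrt t,1/\gamma\}$. The loss at time $1$ is bounded, so by~\eqref{eq:loss} it suffices to prove $\E\ell(t)\leq C\Gamma$. Define
\[
Z_e=1+2^{e/2}|\lambda^e-\lambda|,\qquad\pi_e=\min\{1,2^{-e/2}/\gamma\}.
\]
By~\eqref{eq:moments}, each moment of $Z_e$ is bounded uniformly in $e$ and $\lambda$. Summing geometric series gives
\begin{equation}\label{eq:geom}
\sum_{a\leq\bar e}2^{a/2}\pi_a^2\leq C\Gamma.
\end{equation}

\paragraph{Step 1: late restarts are rare.}
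Let $R_e$ be the event of a restart at epoch $e$. We claim that, for $e\geq1$, this event implies
\begin{equation}\label{eq:restart}
\gamma\leq C2^{-e/2}(Z_e+Z_{e-1})^2.
\end{equation}
Let $a$ be the previous restart. If $\gamma_a<2^{-a/2}$, then $a=e-1$, and~\eqref{eq:restart} follows from Lemma~\ref{lem:gap}. Otherwise the second inequality in~\eqref{eq:test} fails at $e$ and holds at $e-1$, trivially so if $a=e-1$. Hence
\[
|\lambda^e-\lambda^{e-1}|\geq c2^{-(e-a)/4}\gamma_a\geq c2^{-e/4}\gamma_a^{1/2},
\]
which gives $\gamma_a\leq C2^{-e/2}(Z_e+Z_{e-1})^2$. Also $|\lambda^{e-1}-\lambda^a|\leq\gamma_a$, so Lemma~\ref{lem:gap} gives $\gamma\leq C(\gamma_a+|\lambda^{e-1}-\lambda|)$. This proves~\eqref{eq:restart}. By Markov's inequality, and since $\pi_0=1$,
\begin{equation}\label{eq:rare}
\Prob(R_e)\leq C\pi_e^8\qquad(e\geq0).
\end{equation}

\paragraph{Step 2: the cost of splitting the arrivals.}
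The restarts divide $(1,t]$ into intervals, which we call \emph{runs}. Write $A(I)$ for the arrivals in a run $I$. Then $\ell(t)$ is the sum of the losses of the individual runs and the term
\[
J=\phi(A(t))-\sum_I\phi(A(I)).
\]
For a fixed $a\leq\bar e$, put $t'=t-2^a$ and $A'=A(t)-A(2^a)$. We claim that
\begin{equation}\label{eq:split}
\bigl\|\bigl(\phi(A(t))-\phi(A')-2^a\phi(\lambda)\bigr)^+\bigr\|_2\leq C2^{a/2}.
\end{equation}
If $t'\leq2^a$, this follows from~\eqref{eq:moments} and the Lipschitz property of $\phi$. If $t'>2^a$, take $p\in\calP$ optimal for $A'$. Then $\phi(A(t))-\phi(A')\leq p\cdot A(2^a)$ and $p\cdot\lambda\leq\phi(\lambda)+C|A'/t'-\lambda|$. The positive part in~\eqref{eq:split} is therefore at most
\[
C|A(2^a)-2^a\lambda|+C2^a|A'/t'-\lambda|,
\]
and~\eqref{eq:moments} proves the claim.

If $a$ is the last restart, the earlier runs partition $(1,2^a]$ at powers of two. Their values $\phi(A(I))$ sum to at least $(2^a-1)\phi(\lambda)-C\sum_{e\leq a}2^{e/2}Z_e$. On this event, $J$ is thus bounded above by a random variable of $L^2$ norm at most $C2^{a/2}$. The Cauchy--Schwarz inequality, \eqref{eq:rare} and~\eqref{eq:geom} yield
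\[
\E J\leq C\sum_{a\leq\bar e}2^{a/2}\Prob(R_a)^{1/2}\leq C\Gamma.
\]

\paragraph{Step 3: runs with a good estimate.}
For $a\leq e\leq\bar e$, let $\mathcal B_{a,e}$ be the event that $(2^a,\min\{2^{e+1},t\}]$ is a run. Let $\ell_{a,e}$ be the loss that $\SL(\lambda^a)$, started empty, would incur on this interval with the same arrivals and randomness. This variable is defined whether or not $\mathcal B_{a,e}$ occurs. Proposition~\ref{prop:loss} applies to it conditionally on the first $2^a$ arrivals. Let
\[
\mathcal G_a=\{\gamma_a\geq2^{-a/2},\ |\lambda^a-\lambda|\leq c_0\gamma_a\}.
\]
By~\eqref{eq:compare}, $\mathcal G_a$ is empty unless $2^{-a/2}\leq2\gamma$. If no $a\leq\bar e$ satisfies this inequality, good estimates contribute nothing. Otherwise let $a_0$ be the smallest such index. Then $1/\gamma\leq2\Gamma$, and $\pi_e\leq2\cdot2^{-(e-a_0)/2}$ for $e\geq a_0$.

Proposition~\ref{prop:loss}(a) and~\eqref{eq:compare} give $\|\ell_{a,e}\mathbf 1_{\mathcal G_a}\|_2\leq C/\gamma$. Moreover, $\mathcal B_{a,e}\subseteq R_{e+1}$ for $e<\bar e$, and $\mathcal B_{a,\bar e}\subseteq R_a$. By Cauchy--Schwarz and~\eqref{eq:rare},
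\[
\sum_{a\leq e\leq\bar e}\E[\ell_{a,e}\mathbf 1_{\mathcal B_{a,e}\cap\mathcal G_a}]
\leq\frac C\gamma\sum_{a\geq a_0}\Bigl(\pi_a^4+\sum_{e\geq a}\pi_{e+1}^4\Bigr)\leq C\Gamma.
\]

\paragraph{Step 4: the remaining runs.}
Outside $\mathcal G_a$, Lemma~\ref{lem:gap} gives $\gamma\leq C2^{-a/2}Z_a$. Hence $\Prob(\mathcal G_a^c)\leq C\pi_a^8$. If $e>a$ and $\mathcal B_{a,e}\cap\mathcal G_a^c$ occurs, then~\eqref{eq:test} holds at $e$, while $|\lambda^a-\lambda|>c_0\gamma_a$. Thus $|\lambda^e-\lambda|\geq c_02^{-a/2}/2$, so that $Z_e\geq c2^{(e-a)/2}$. This has probability at most $C2^{-8(e-a)}$. Taking the geometric mean of the two estimates gives, for all $e\geq a$,
\[
\Prob(\mathcal B_{a,e}\cap\mathcal G_a^c)\leq C\pi_a^42^{-4(e-a)}.
\]
Proposition~\ref{prop:loss}(b) gives $\|\ell_{a,e}\|_2\leq C(2^{e/2}+2^e2^{-a/2})\leq C2^{a/2}2^{e-a}$. By Cauchy--Schwarz and~\eqref{eq:geom},
\[
\sum_{a\leq e\leq\bar e}\E[\ell_{a,e}\mathbf 1_{\mathcal B_{a,e}\cap\mathcal G_a^c}]
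\leq C\sum_{a\leq\bar e}2^{a/2}\pi_a^2\sum_{e\geq a}2^{-(e-a)}\leq C\Gamma.
\]
Adding the bounds from Steps 2--4 proves the theorem.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

We use the following sensitivity theorem~\cite[Theorem~10.5]{Sch86}. Suppose that the program $\max\{a\cdot x:Nx\leq b\}$ has a finite optimum for both $b=b'$ and $b=b''$. Then every optimal solution for $b'$ lies within distance $C_N|b'-b''|$ of an optimal solution for $b''$, where $C_N$ depends only on the matrix $N$.

Let $C_\gamma\geq1$ bound these constants for all the programs $\phi_S$. Let $z$ be a witness for $\lambda$ with support $S$, and suppose that $\rho:=\gamma(\lambda)-C_\gamma|\lambda-\lambda'|$ is positive. There is a solution $z'$ attaining $\phi_S(\lambda')$ with $z'_m\geq\rho$ for all $m\in S$. The ball of radius $\rho$ around $\lambda'$ lies inside the ball of radius $\gamma(\lambda)$ around $\lambda$, so $\phi_S=\phi$ on its nonnegative part. Hence $z'$ is optimal for $\lambda'$ and $\gamma(\lambda')\geq\rho$. This inequality is trivial if $\rho\leq0$. Exchanging $\lambda$ and $\lambda'$ proves the Lipschitz bound.

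A nondegenerate optimal basis is dual feasible, so it remains optimal for every right-hand side at which it is primal feasible. There are finitely many basis matrices. The basis therefore remains feasible when $|b-\lambda|\leq c\epsilon$, for a suitable $c\leq1$. Its basic solution satisfies Definition~\ref{def:gap} with $\rho=c\epsilon$. \qed

\section{Deferred proofs in Section~\ref{sec:prelim}}\label{app:prelim}

We say that a vector $g$ \emph{conforms} to $x$ if $g_ix_i>0$ whenever $g_i\neq0$.

\subsection{Proof of Lemma~\ref{lem:target}}

A minimizer $q^*$ exists because $y>0$. Every vector in a subspace is a positive combination of elementary vectors that conform to it~\cite{Roc69}. For a feasible $q$, write $q-q^*=\sum_l\alpha_lg_l$ in this way. Conformity gives $\sum_l\alpha_l=|q-q^*|$ and $q^*+\alpha_lg_l\geq0$ for each $l$. The optimality of $q^*$ then gives $y\cdot g_l\geq0$.

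By~\eqref{eq:y} and the finiteness of the set of elementary vectors, $y\cdot g_l\geq c$ and $p\cdot g_l\geq0$. Summing proves~\eqref{eq:sharp}, and hence uniqueness. The Lipschitz property follows from the sensitivity theorem in Appendix~\ref{app:gap}, applied to $\max\{y\cdot B_Fx:B_Fx\leq b\}$. The remaining assertions follow from the definition. \qed

\subsection{Proof of Lemma~\ref{lem:proj}}

Let $x=Gb$. If a nonzero $g\in\ker B_F$ conformed to $x$, subtracting a small positive multiple of $g$ would decrease $\sum_jx_j^2/\mu_j$. So the closed cone of vectors conforming to $x$ meets $\ker B_F$ only at zero. By compactness of its unit sphere, $|x|\leq C|B_Fx|$, where $C$ depends only on $B_F$ and the sign pattern of $x$. There are finitely many sign patterns, and $B_Fx=Pb$. This bounds $G$, and hence $K$.

The matrix $K$ is the orthogonal projection onto the orthogonal complement of $\ker B_F$, for the inner product $\sum_jx_jx_j'/\mu_j$. This complement contains the range of $G$, so $KG=G$. Self-adjointness gives $K_{jl}/\mu_j=K_{lj}/\mu_l$. \qed

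\subsection{Proof of Lemma~\ref{lem:pair}}

Call the two types $i$ and $i'$, with $\lambda_{i'}\leq1/2$. Primes mark quantities belonging to $i'$. All constants in this proof are universal.

\paragraph{Reduction to a random walk.}
In one period, let $N$ count the draws whose activity uses type $i$, let $I$ indicate an arrival of type $i$, and put $\xi=N-I\in\{-1,0,1,2\}$. Let $S_l$ be the sum of $\xi$ over the periods $u,u-1,\ldots,u-l+1$.

If queue $i$ is empty just before a draw of period $u+1$, then $Q_i(u)\leq1$. Since $Q_i(u)\geq-S_l$, this forces $S_l\geq-1$ for all $l\leq u$. It therefore suffices to bound the probability of
\[
\mathcal S=\{S_l\geq-1\text{ and }S_l'\geq-1\text{ for all }l\leq u\}.
\]

\paragraph{The increments.}
Take $\delta_0\leq1/30$, so that $\nu_i/\lambda_i\in[0.9,1.1]$. Then
\begin{equation}\label{eq:xi}
|\E\xi|\leq3\delta\lambda_i,\qquad\Var\,\xi\geq\Var\,N=\nu_i(1-\nu_i/2)\geq\lambda_i/3,
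\end{equation}
and likewise for $i'$. We have $\Var\,N'\leq1.1\lambda_{i'}$ and $\Var\,I'\geq\lambda_{i'}/2$, so $\Var\,N'\leq\frac{11}{16}\Var\,\xi'$. Arrivals are independent of draws, and $\Cov(I,I')\leq0$. Hence
\[
\Cov(\xi,\xi')\leq\Cov(N,N')\leq\tfrac56\|\xi\|_2\|\xi'\|_2.
\]
With~\eqref{eq:xi}, this gives $\E[\xi\xi']\leq(\frac56+27\delta^2)\|\xi\|_2\|\xi'\|_2$.

Put $\theta=30\delta$ and $\tilde\xi=(1-e^{-\theta\xi})/\theta$. When $\theta\leq1/2$, we have $\tilde\xi\leq\xi-\theta\xi^2/3$ and $|\tilde\xi-\xi|\leq2\theta|\xi|$. For a small enough $\delta_0$, it follows that
\begin{equation}\label{eq:tilde}
\E\tilde\xi\leq0,\qquad\E\tilde\xi'\leq0,\qquad\E[\tilde\xi\tilde\xi']\leq\tfrac67\|\tilde\xi\|_2\|\tilde\xi'\|_2.
\end{equation}

\paragraph{A supermartingale.}
Let $\alpha=8/15$ and $\psi(x)=1-e^{-\theta(x+\sigma)}$, where $\sigma\geq3$ is a large constant. For $x\geq-1$,
\[
\frac{\psi(x+\xi)}{\psi(x)}=1+U,\qquad U=\omega\tilde\xi,\qquad0<\omega=\frac\theta{e^{\theta(x+\sigma)}-1}\leq\frac1{\sigma-1}.
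\]
Define $U'$ in the same way at a point $x'\geq-1$. Then $|U|,|U'|\leq C/\sigma$. By~\eqref{eq:tilde}, both have nonpositive mean, and $\E[UU']\leq\frac37\E[U^2+U'^2]$. Taylor's formula gives
\[
\E\bigl[(1+U)^\alpha(1+U')^\alpha\bigr]\leq1+\Bigl(-\frac{\alpha(1-\alpha)}2+\frac{3\alpha^2}7+\frac C\sigma\Bigr)\E[U^2+U'^2].
\]
The first two terms in the parenthesis sum to $-\alpha/210$. Fix $\sigma$ so large that the parenthesis is negative. Then $(\psi(S_l)\psi(S_l'))^\alpha$, stopped when either coordinate first equals $-2$, is a nonnegative supermartingale. Its initial value is at most $(\theta\sigma)^{16/15}$. Since $\psi(x)\geq1-e^{-1}$ for $x\geq1/\theta$,
\[
\Prob\bigl(\mathcal S,\ S_u\geq1/\theta,\ S_u'\geq1/\theta\bigr)\leq C\delta^{16/15}.
\]
Finally, the increments are bounded and have variance at least $\lambda_*/3$. The Berry--Esseen theorem gives $\Prob(-1\leq S_u<1/\theta)\leq C/(\delta\sqrt{u\lambda_*})$, and likewise for $S_u'$. Adding the three bounds proves the lemma. \qed

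\subsection{Proof of Lemma~\ref{lem:drift}}

Here constants depend only on $d$ and $\kappa$. Order the coordinates so that $\mu_1\leq\cdots\leq\mu_d$. We prove by induction on $l$ that $\sup_h\E e^{\theta_l|Y_l(h)|}\leq C$ for a constant $\theta_l>0$. This implies the lemma. For a given $l$, define
\[
W=\Bigl(1+\sum_{j\geq l}\frac{\mu_l}{\mu_j}Y_j^2\Bigr)^{1/2},\qquad Z=1+\sum_{j<l}|Y_j|.
\]
Then $|Y_l|\leq W\leq1+|Y|$. By the induction hypothesis and H\"older's inequality, $Z$ has an exponential moment bounded uniformly in $h$. When $l=1$, this holds because $Z=1$.

The triangle inequality gives $(\Delta W)^2\leq\sum_{j\geq l}(\mu_l/\mu_j)(\Delta Y_j)^2$. Thus $|\Delta W|\leq\kappa$ and $\E_h[(\Delta W)^2]\leq d\kappa\mu_l$. The hypotheses also give
\[
\sum_{j\geq l}Y_jg_j\leq\kappa Z-|Y|/\kappa.
\]
By concavity of the square root, for a constant $C_1$,
\[
\E_h\Delta W\leq\frac{\mu_l}W\Bigl(\sum_{j\geq l}Y_jg_j+\frac{d\kappa}2\Bigr)\leq\mu_l\Bigl(-\frac1\kappa+\frac{C_1Z}W\Bigr).
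\]
Let $0<\theta\leq1/(2d\kappa^2)$. Using $e^x\leq1+x+x^2$ for $|x|\leq1$, we obtain
\[
\E_he^{\theta\Delta W}\leq1+\theta\mu_l\Bigl(-\frac1{2\kappa}+\frac{C_1Z}W\Bigr).
\]
If $W\geq4\kappa C_1Z$, the last parenthesis is at most $-1/(4\kappa)$. Otherwise $e^{\theta W}Z/W\leq Ze^{4\kappa C_1\theta Z}$. Combining the two cases,
\[
\E e^{\theta W(h+1)}\leq\Bigl(1-\frac{\theta\mu_l}{4\kappa}\Bigr)\E e^{\theta W(h)}+\theta\mu_lC_1\E\bigl[Ze^{4\kappa C_1\theta Z}\bigr].
\]
For a small enough constant $\theta=\theta_l$, the last expectation is at most a constant $C_2$. Iterating gives
\[
\sup_h\E e^{\theta_lW(h)}\leq\max\{e^{\theta_l(1+\kappa)},\ 4\kappa C_1C_2\}.
\]
This bound does not depend on the rates $\mu_j$, and it completes the induction. \qed

\end{document}
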